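# A short proof that bivariate real stability can be tested in $O(n^5)$ operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavendra, Ryder and Srivastava proved that real stability of a bivariate polynomial of degree at most $n$ in each variable can be decided in $O(n^5)$ arithmetic operations. Their proof uses Gårding's theory of hyperbolic polynomials and the theory of subresultants. We give a short, self-contained proof that uses neither. The argument principle shows that stability is equivalent to positive semidefiniteness, on the real line, of one explicit $2n\times 2n$ polynomial matrix of degree at most $4n$. Schoolbook algorithms decide this condition within the required bound. One further lemma extends the theorem to complex coefficients, answering a question from their paper.

## 1. Introduction

Let $\mathbb H$ be the open upper half-plane and $\mathbb D$ the open unit disc. Write $\mathbb R_n[x,y]$ and $\mathbb C_n[x,y]$ for the polynomials of degree at most $n\ge1$ in each variable. Such a polynomial is *stable* if it is identically zero or has no zero in $\mathbb H^2$. It is *real stable* if, in addition, its coefficients are real. As in [RRS], exact arithmetic operations and sign tests on real numbers have unit cost.

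**Theorem 1** (Raghavendra–Ryder–Srivastava [RRS]). *There is a deterministic algorithm that, given the coefficients of $p\in\mathbb R_n[x,y]$, decides whether $p$ is real stable in $O(n^5)$ operations.*

### Previous work

The proof in [RRS], partly inspired by Henrion [Hen], is the only proof of Theorem 1 that I know of. Recent papers on hardness in many variables still cite it for the bivariate case [Chi, BDJ]. It has three stages.

1. A homogenization theorem of Borcea and Brändén and Gårding's theorem on hyperbolicity cones reduce stability to two conditions. One is real-rootedness of $p(s+\gamma,s)$ for all real $\gamma$. The other is a sign condition on the top-degree part of $p$.
2. Real-rootedness of this family is reduced to nonnegativity of $O(n)$ univariate polynomials. A first algorithm uses the characteristic polynomial of the moment matrix, but its degree bound is $O(n^3)$ and it does not achieve $O(n^5)$. The theorem comes from a second algorithm. This uses a sign-pattern criterion for subdiscriminants, their identification with subresultants, and the subresultant algorithm.
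3. Nonnegativity is decided by square-free decomposition followed by Sturm sequences.

Two related lines of work solve different problems. Dey and Plaumann [DP] test hyperbolicity through sum-of-squares relaxations. Bistritz [Bis] decides in $O(n^4)$ operations whether a polynomial has no zero in a *closed* bidisc. A nonconstant real stable polynomial, however, always has zeros on the boundary of $\mathbb H^2$.

### What is new

The new proof replaces the machinery in each stage with an argument of a few lines.

1. We restrict $p$ to the curves $(\tan(\sigma+\tau),\tan(\sigma-\tau))$, indexed by $\tau$, instead of parallel lines. One use of the argument principle shows that this family detects stability. Homogenization, hyperbolicity cones and the condition on the top-degree part all disappear.
2. We use a Bézout matrix of fixed size. Its entries are quadratic in the coefficients, so the coefficients of its characteristic polynomial already have degree $O(n^2)$. Newton's identities, subdiscriminants and subresultants disappear. Repeated roots and vanishing leading coefficients need no separate treatment.
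3. We test nonnegativity by comparing two Cauchy indices, without a square-free decomposition.

Sections 2 and 3 contain the whole proof. They use only undergraduate algebra and complex analysis, and no fast algorithms. The bound $O(n^5)$ is unchanged. Section 4, which is not needed for Theorem 1, proves the same bound for complex coefficients.

### Credit for the ingredients

I keep the three-stage outline of [RRS], and from their first algorithm the idea of interpolating the coefficients of a characteristic polynomial. The deformation argument in Lemma 2 is of a kind familiar from the polydisc stability theorems of Rudin [Rud] and DeCarlo, Murray and Saeks [DMS]. Lemmas 3 and 7 are forms of Hermite's classical criteria; see [KN]. Parameter-dependent matrices of this type have long been used in two-variable stability tests [Ans, Sil]. Computing Cauchy indices by Euclid's algorithm is Sturm's method; see [BPR, Chapter 2]. The contribution is the combination of these ideas into a short proof that covers all degenerate inputs. None of these references is needed to check it.

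## 2. Stability is one matrix inequality

Let $p=\sum_{j,k=0}^n p_{jk}x^jy^k$ and $m=2n$. Define

$$
f_t(s)=(1-s^2t^2)^n\,p\!\left(\frac{s+t}{1-st},\ \frac{s-t}{1+st}\right)
=\sum_{j=0}^n X_j\sum_{k=0}^n p_{jk}Y_k, \tag{1}
$$

where $X_j=(s+t)^j(1-st)^{n-j}$ and $Y_k=(s-t)^k(1+st)^{n-k}$. This is a polynomial of degree at most $m$ in each of $s$ and $t$. We regard it as a polynomial in $s$ with a real parameter $t$.

**Lemma 2.** *A polynomial $p\in\mathbb C_n[x,y]$ has no zero in $\mathbb H^2$ if and only if, for every real $t$, $f_t$ has no zero in $\mathbb H$.*

*Proof.* The map $\varphi(s)=(s-i)/(s+i)$ takes $\mathbb H$ biholomorphically onto $\mathbb D$. Put $P(z,w)=p(\varphi^{-1}(z),\varphi^{-1}(w))$, a holomorphic function on $\mathbb D^2$. For $s\in\mathbb H$ and $t\in\mathbb R$ we have $1\pm st\ne0$ and

$$
\varphi\!\left(\frac{s+t}{1-st}\right)=\omega\,\varphi(s),\qquad
\varphi\!\left(\frac{s-t}{1+st}\right)=\bar\omega\,\varphi(s),\qquad
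\text{where }\ \omega=\frac{1+it}{1-it}.
$$

As $t$ varies, $\omega$ takes every value on the unit circle except $-1$, so $\omega/\bar\omega=\omega^2$ takes every value on it. The pairs $(\omega\varphi(s),\bar\omega\varphi(s))$ are therefore exactly the pairs $(z,w)$ with $|z|=|w|<1$. So the condition on the $f_t$ says that

$$
P(z,w)\neq0\quad\text{whenever } |z|=|w|<1. \tag{2}
$$

It remains to show that (2) forces $P\neq0$ on all of $\mathbb D^2$. For $z\in\mathbb D$, the function $\xi\mapsto P(z,\xi z)$ is holomorphic near the closed unit disc, and by (2) it has no zero on the unit circle. By the argument principle, its number of zeros in $\mathbb D$ is continuous in $z$, hence constant. At $z=0$ the function is the nonzero constant $P(0,0)$, so this number is $0$. Thus $P(z,w)\ne0$ for $|w|\le|z|<1$. The case $|z|\le|w|<1$ is symmetric. ∎

For real polynomials $g,h$ of degree at most $m$, the *Bézout matrix* $B(g,h)=(b_{jk})$ is the real symmetric $m\times m$ matrix defined by

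$$
\frac{g(u)h(v)-h(u)g(v)}{u-v}=\sum_{j,k=0}^{m-1}b_{jk}\,u^jv^k. \tag{3}
$$

Its size does not depend on the actual degrees, and it is bilinear in $(g,h)$. We write $B\succeq0$ for "positive semidefinite". If $B(g,h)\succeq0$, then (3) is nonnegative whenever $v=\bar u$.

**Lemma 3.** *A nonzero real polynomial $f$ of degree at most $m$ has no zero in $\mathbb H$ if and only if $B(f,f')\succeq0$.*

*Proof.* Let $\lambda_1,\dots,\lambda_d$ be the roots of $f$, with multiplicity. Since $f'(s)/f(s)=\sum_j1/(s-\lambda_j)$,

$$
\beta(u,v):=\frac{f(u)f'(v)-f'(u)f(v)}{u-v}=\sum_{j=1}^d\frac{f(u)}{u-\lambda_j}\cdot\frac{f(v)}{v-\lambda_j}.
$$

If $f$ has no zero in $\mathbb H$, all $\lambda_j$ are real. Then $B(f,f')=\sum_j a_ja_j^{T}\succeq0$, where $a_j\in\mathbb R^m$ is the coefficient vector of $f(s)/(s-\lambda_j)$.

If $f$ has a root $\lambda\in\mathbb H$, put $u=\lambda-i\varepsilon$ with $\varepsilon>0$ small. Then

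$$
\frac{\beta(u,\bar u)}{|f(u)|^2}=\sum_{j=1}^d\frac1{(u-\lambda_j)(\bar u-\lambda_j)}.
$$

Each term with $\lambda_j\in\{\lambda,\bar\lambda\}$ equals $-1/\big(\varepsilon(2\operatorname{Im}\lambda-\varepsilon)\big)$, and the other terms stay bounded as $\varepsilon\to0$. So $\beta(u,\bar u)<0$ for small $\varepsilon$, and $B(f,f')\not\succeq0$. ∎

Note that $f_t(i)=(1+t^2)^np(i,i)$. So if $p(i,i)\ne0$, no $f_t$ is the zero polynomial, and the two lemmas give the following criterion.

**Corollary 4.** *Let $p\in\mathbb R_n[x,y]$ with $p(i,i)\ne0$. Then $p$ is real stable if and only if $M(t):=B(f_t,f_t')\succeq0$ for all real $t$.*

## 3. Deciding the inequality

**Lemma 5.** *Whether a real polynomial $c$ of degree at most $D$ is nonnegative on $\mathbb R$ can be decided in $O(D^2)$ operations.*

*Proof.* The *Cauchy index* $\operatorname{Ind}R$ of a real rational function $R$ is the number of real poles where $R$ jumps from $-\infty$ to $+\infty$, minus the number where it jumps from $+\infty$ to $-\infty$.

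We may assume that $c$ is nonconstant. At every real root of $c$, the function $c'/c$ jumps from $-\infty$ to $+\infty$. The function $c'/c^2$ has the same poles, and it makes this jump exactly when $c$ is positive on both sides of the root. Hence $c\ge0$ on $\mathbb R$ if and only if its leading coefficient is positive and

$$
\operatorname{Ind}(c'/c)=\operatorname{Ind}(c'/c^2).
$$

Each index is computed by Sturm's method, which we recall. For $R\neq0$,

$$
\operatorname{Ind}R+\operatorname{Ind}(1/R)=\tfrac12\big(\operatorname{sgn}R(+\infty)-\operatorname{sgn}R(-\infty)\big),
$$

because both sides count the sign changes of $R$ from $-$ to $+$, minus those from $+$ to $-$. The signs near $\pm\infty$ are read off from leading terms. Also, adding a polynomial does not change the index. So computing $\operatorname{Ind}(b/a)$ reduces to computing $\operatorname{Ind}(a/b)=\operatorname{Ind}((a\bmod b)/b)$, and we stop at $\operatorname{Ind}0=0$. This is Euclid's algorithm on polynomials of degree at most $2D$, which takes $O(D^2)$ operations. ∎

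**Proof of Theorem 1.** Compute $p(i,i)$. If it is zero, then $p$ is stable exactly when $p\equiv0$. Otherwise Corollary 4 applies. Write

$$
\det(zI+M(t))=z^m+c_1(t)z^{m-1}+\dots+c_m(t).
$$

For real $t$ this is $\prod_j(z+\mu_j)$, where the $\mu_j$ are the eigenvalues of $M(t)$ and are real. If all $\mu_j\ge0$, then all $c_k(t)\ge0$. Conversely, if all $c_k(t)\geq0$, the product has no positive root, so all $\mu_j\ge 0$. Thus

$$
p\text{ is real stable}\iff c_1,\dots,c_m\text{ are nonnegative on }\mathbb R.
$$

By bilinearity, the entries of $M(t)$ are polynomials in $t$ of degree at most $2m$. So each $c_k$ has degree at most $D=2m^2=8n^2$. The algorithm has three steps.

1. For $t=0,1,\dots,D$, compute $f_t$, then $M(t)$, then the numbers $c_1(t),\dots,c_m(t)$.
2. Recover each $c_k$ from its $D+1$ values by Newton interpolation.
3. Test each $c_k$ by Lemma 5, and accept if and only if all are nonnegative.

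Consider step 1 for one value of $t$. Each $X_j$ and $Y_k$ is a product of $n$ factors of degree at most one in $s$ and costs $O(n^2)$, so (1) gives $f_t$ in $O(n^3)$ operations. Long division in (3) gives $M(t)$ in $O(n^2)$. A characteristic polynomial costs $O(n^3)$ by elimination, as recalled below. So step 1 costs $O(Dn^3)=O(n^5)$ in total.

Steps 2 and 3 cost $O(D^2)$ for each $k$, hence $O(mD^2)=O(n^5)$ in total. ∎

*The characteristic polynomial.* For completeness, here is the textbook method for computing $\det(zI-A)$ [Coh, §2.2], which we apply to $A=-M(t)$. Clear the entries below the subdiagonal, column by column, by Gaussian elimination with pivots on the subdiagonal, swapping rows when necessary. Follow each row operation by the inverse column operation, which affects only later columns. In $O(m^3)$ operations this gives a similar matrix $(a_{jk})$ with $a_{jk}=0$ for $j>k+1$. By expansion along the last column, the characteristic polynomials of its leading blocks satisfy

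$$
\chi_0=1,\qquad \chi_k=(z-a_{kk})\chi_{k-1}-\sum_{j=1}^{k-1}a_{jk}\,a_{j+1,j}\cdots a_{k,k-1}\,\chi_{j-1}.
$$

Each of these $m$ steps costs $O(m^2)$.

## 4. Complex coefficients

The last section of [RRS] asks for an algorithm that tests stability of bivariate polynomials with complex coefficients. Lemma 2 already allows such coefficients, so only Lemma 3 needs an analogue.

**Theorem 6.** *Stability of $p\in\mathbb C_n[x,y]$ can be decided deterministically in $O(n^5)$ operations on the real and imaginary parts of its coefficients.*

**Lemma 7.** *Let $f=g+ih\ne0$, where $g,h$ are real polynomials of degree at most $m$. Then $f$ has no zero in $\mathbb H$ if and only if $B(g,h)$, $B(g,g')$ and $B(h,h')$ are all positive semidefinite.*

*Proof.* Let $^*$ denote conjugation of coefficients. Then $B(g,h)$ is the coefficient matrix of

$$
K_f(u,v)=\frac{f^*(u)f(v)-f(u)f^*(v)}{2i(u-v)}.
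$$

Suppose that the three matrices are positive semidefinite and that $f(u)=0$ for some $u\in\mathbb H$. Then

$$
0\le K_f(u,\bar u)=\frac{|f(u)|^2-|f^*(u)|^2}{4\operatorname{Im}u}
$$

forces $f^*(u)=0$. Hence $g(u)=h(u)=0$. At least one of $g,h$ is a nonzero polynomial, so this contradicts Lemma 3.

Conversely, suppose that every root $\lambda$ of $f$ has $\operatorname{Im}\lambda\le0$. If $f$ is constant, then $K_f=0$. If $f(s)=(s-\lambda)r(s)$, then expanding gives

$$
K_f(u,v)=(u-\bar\lambda)(v-\lambda)\,K_r(u,v)+(-\operatorname{Im}\lambda)\,r(u)r^*(v).
$$

By induction on the degree, $K_f$ is a sum of terms $a(u)a^*(v)$ with $\deg a<\deg f$. Each such term has a positive semidefinite Hermitian coefficient matrix, so $B(g,h)\succeq0$.

If all roots of $f$ are real, then $g$ and $h$ are real multiples of one real-rooted polynomial. Otherwise $|f|>|f^*|$ on $\mathbb H$, since for $u\in\mathbb H$ we have $|u-\lambda|\ge|u-\bar\lambda|$ for each root $\lambda$, strictly when $\lambda$ is not real. Then neither $g=(f+f^*)/2$ nor $h=(f-f^*)/(2i)$ vanishes in $\mathbb H$. In both cases each of $g,h$ is identically zero or has no zero in $\mathbb H$. Since $B(0,0)=0$, Lemma 3 gives $B(g,g')\succeq0$ and $B(h,h')\succeq0$. ∎

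**Proof of Theorem 6.** Handle the case $p(i,i)=0$ as before. Otherwise, for real $t$, write $f_t=g_t+ih_t\neq0$ with $g_t,h_t$ real. By Lemmas 2 and 7, $p$ is stable if and only if $B(g_t,h_t)$, $B(g_t,g_t')$ and $B(h_t,h_t')$ are positive semidefinite for all real $t$. Each is a real symmetric $m\times m$ matrix whose entries are polynomials in $t$ of degree at most $2m$. Run steps 1–3 of Section 3 on each of them. ∎
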